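# 2d dualities from 4d affine quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the elliptic genera of the $\mathcal N=(2,2)$ and $\mathcal N=(0,2)$ reductions of the superconformal affine ADE quivers, for every rank and every orientation. In type A this proves the $(2,2)$ product formula conjectured by Jiang, Nawata and Zheng. In types D and E we obtain an explicit $(2,2)$ formula and a new family of $(0,2)$ gauge/Landau-Ginzburg identities.

## 1 Introduction

The elliptic genus is one of the sharpest tests of a 2d supersymmetric duality. For a gauge theory it is a sum of Jeffrey-Kirwan (JK) residues [4]. Many poles are degenerate in theories with several non-Abelian nodes, so proposed identities are usually checked only in low rank.

Twisted compactification on $S^2$ [3] is a rich source of such identities. It gave the $(0,2)$ duality between SU(2) with four doublets and a Landau-Ginzburg (LG) model [3,5]. Further gauge/LG pairs were derived from more basic dualities in [8,9], and the SU($N$) theory with one adjoint was studied in [7]. Nawata, Pan and Zheng [2] proposed product formulas for the $(0,2)$ and $(0,4)$ reductions of type A class $\mathcal S$ theories, extending [6]. Jiang, Nawata and Zheng [1] conjectured a product formula for $(2,2)$ necklace quivers, on which their $(2,2)$ dualities rest. They checked it up to rank five and order $q^2$, and left the proof open.

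We prove their conjecture and extend it from necklaces to all affine ADE quivers. Theorem 1 gives the $(2,2)$ genus. Theorem 2 identifies the $(0,2)$ genus with that of an LG model. To our knowledge the formulas in types D and E are new, apart from the $(0,2)$ theory of type $\widehat D_4$ at $N=1$, which is SU(2) with four doublets.

The method is to locate the poles in the flavor parameters and compute each residue by Higgsing. The relation between poles and Higgsing is familiar from 4d indices [10]. Here we prove it for JK residues, and we also prove that vacua with an unbroken U(1) produce no poles.

Section 2 treats the $(2,2)$ theories and Section 3 the $(0,2)$ theories. Appendix A fixes conventions. Appendix B proves two general lemmas on JK residues, and Appendix C applies them to quivers. The appendices do not depend on the theorems.

## 2 $\mathcal N=(2,2)$ dualities

### 2.1 Affine quivers on $S^2$

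Let $Q$ be an oriented affine ADE diagram with $n$ nodes. We allow the one-node loop. Let $\delta$ be its minimal imaginary root and put $d=N\delta$. The 4d $\mathcal N=2$ quiver theory has gauge group $\prod_i\mathrm{SU}(d_i)$, and the orientation selects one half of each hypermultiplet. The two reductions [1,2,3] have one bifundamental chiral $X_a$ for each arrow $a:t(a)\to h(a)$, with $(2,2)$ or $(0,2)$ supersymmetry.

We use additive chemical potentials and the theta function $\theta$ of Appendix A, whose zeros form the lattice $\Lambda$. The gauge variables obey $\sum_j u_{ij}=\beta_i$, where $\beta_i$ is a baryonic parameter. Write $w=u_{h(a)j}-u_{t(a)k}+c_a$ for the matter weights, $\alpha$ for the roots and $r$ for the rank. The integrands are

$$
\mathcal Z^{(0,2)}=\frac{\prod_\alpha\theta(\alpha)}{\prod_w\theta(w)},\qquad
\mathcal Z^{(2,2)}=\frac1{\theta(y)^r}\prod_\alpha\frac{\theta(\alpha)}{\theta(\alpha+y)}\prod_w\frac{\theta(w+y)}{\theta(w)} .
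\tag{2.1}
$$

The genus $\mathcal I_Q$ is the sum of the JK residues divided by the order of the Weyl group.

**Baryon weights.** In type A these are the weights of the operators $\det X_a$:

$$\chi_a=\beta_{h(a)}-\beta_{t(a)}+Nc_a .$$

In types D and E we absorb the $c_a$ into $\beta$ and set $c_a=0$. The Euler form is

$$\langle e,e'\rangle=\sum_ie_ie'_i-\sum_ae_{t(a)}e'_{h(a)} .$$

The representations of $Q$ have three special tubes (Appendix C), whose ranks $(p_1,p_2,p_3)$ are

| $\widehat D_{n-1}$ | $\widehat E_6$ | $\widehat E_7$ | $\widehat E_8$ |
|---|---|---|---|
| $(2,2,n-3)$ | $(2,3,3)$ | $(2,3,4)$ | $(2,3,5)$ |

Let $R_{s,1},\dots,R_{s,p_s}$ be the simple objects of tube $s$, in any order. The $n+1$ baryon weights, and their common sum over each tube, are

$$
\chi_{s,i}=-\langle\dim R_{s,i},\beta\rangle,\qquad \kappa=\sum_i\chi_{s,i}=-\langle\delta,\beta\rangle .
\tag{2.2}
$$

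Define a function $\mathcal F(\chi;y)$ of three lists $(\chi_{s,i})_i$ as follows. If one list has length one, $\mathcal F$ is the product of $\theta(\chi+y)/\theta(\chi)$ over the entries of the other two. Otherwise

$$
\mathcal F(\chi;y)=\frac{\theta(y)}{\theta(2y)}\sum_{s=1}^3\frac{\theta(\chi_{s,1}+2y)}{\theta(\chi_{s,1})}\,\mathcal F(\chi^{(s)};y).
\tag{2.3}
$$

Here $\chi^{(s)}$ is obtained by deleting $\chi_{s,1}$ and subtracting it from the first entries of the other two lists. Thus $\mathcal F$ is an explicit finite sum of theta quotients.

**Theorem 1.** *For every $N\ge1$ and every orientation,*

$$
\mathcal I^{(2,2)}_Q=\prod_a\frac{\theta(y)\,\theta(\chi_a+Ny)}{\theta(Ny)\,\theta(\chi_a)}\qquad\text{in type A},
\tag{2.4}
$$

$$
\mathcal I^{(2,2)}_Q=\left(\frac{\theta(y)}{\theta(Ny)}\right)^{n}\mathcal F(\chi;Ny)\qquad\text{in types D and E}.
\tag{2.5}
$$

For the oriented cycle at $\beta=0$, (2.4) is the conjecture of [1].

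The proof uses the following two propositions, which are established in Appendix C.

**Proposition 1 (residues).** *Let $\chi$ be a baryon weight, and assume $n\ge2$. Both genera have at most a simple pole along $\chi=0$, and*

$$
\theta(\chi)\,\mathcal I^{(0,2)}_Q\big|_{\chi=0}=\mathcal I^{(0,2)}_{Q'},\qquad
\theta(\chi)\,\mathcal I^{(2,2)}_Q\big|_{\chi=0}=\theta(y)\,\mathcal I^{(2,2)}_{Q'} .
$$

*Here $Q'$ is an affine quiver with $n-1$ nodes and the same $N$. In type A it is obtained by contracting the arrow. In types D and E it has the relevant $p_s$ lowered by one. Its baryon weights are the restrictions of the remaining ones. If $p_s$ drops to one, $Q'$ is acyclic of type A, and its baryon weights are those of the other two tubes.*

**Proposition 2 (poles).** *Suppose $Q$ has no oriented cycle. After multiplication by $\prod\theta(\chi)$ over all baryon weights, $\mathcal I_Q^{(0,2)}$ is entire, and $\mathcal I_Q^{(2,2)}$ has poles only on hyperplanes $y=\mathrm{const}$.*

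We also need the anomaly form $\mathcal A$, which controls quasi-periodicity through (A.1). Each $d_i$ is half the sum of its neighbors. Summing squares of the arguments in (2.1) therefore gives

| | type A | types D, E |
|---|---|---|
| $(0,2)$ | $\sum_a\chi_a^2$ | $2\langle\beta,\beta\rangle$ |
| $(2,2)$ | $-2Ny\sum_a\chi_a-ny^2$ | $-4Ny\kappa-ny^2$ |

The last entry uses $\sum_w w=\langle\beta,d\rangle-\langle d,\beta\rangle=2N\kappa$.

For $n\ge2$ each baryon weight is a primitive integral linear form. Hence two functions with the same anomaly form and the same residue on $\chi=0$ have the same residues on all of $\chi\in\Lambda$.

### 2.2 Necklace quivers

**One node.** Here $\chi=Nc$. The case $N=1$ is immediate, so take $N\ge2$. The loop is the contraction of the Kronecker quiver, which has two parallel arrows. By Propositions 1 and 2, $\theta(Nc)\mathcal I^{(0,2)}$ is entire, and

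$$\Phi=\frac{\theta(Nc)\theta(Ny)}{\theta(y)}\,\mathcal I^{(2,2)}$$

has poles only at $y=\mathrm{const}$.

By (2.1), $\theta(c)\mathcal I^{(2,2)}$ is symmetric in $c$ and $y$. So $\Phi$ is symmetric, and hence entire. Its anomaly form is $-N^2(c+y)^2$, so by (L3) it depends only on $c+y$. Likewise $\theta(Nc)\mathcal I^{(0,2)}$ is constant. One residue now fixes both functions.

Put $c=1/N+\epsilon$, with $y$ generic, and use the local form (B.1) at $\epsilon=0$. The invariants that can be nonzero on $V_*$ involve only $X$, and $\operatorname{tr}X^j$ vanishes there for $0<j<N$. By Lemma 1, a point $u_*$ can give a pole only if $\det X\not\equiv0$ on $V_*$. This forces the $u_j$ to be a permutation of $p+1/N,\dots,p+N/N$ modulo $\Lambda$.

There are $N^2$ choices of $p$, and shifting $p$ by $1/N$ permutes the entries. This gives $N\cdot N!$ points. At each of them, $V_*$ has $N$ weights forming a cycle, with sum $N\epsilon$. The JK prescription selects exactly one set of $N-1$ of these weights, and its Jacobian is $N$. Therefore

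$$\mathcal I=\frac{N\cdot N!}{N!}\cdot\frac{g(0)}{N\cdot N\epsilon}+O(1)=\frac{g(0)}{N\epsilon}+O(1).$$

Here $g(0)=\lim_{\epsilon\to0}\epsilon^N\mathcal Z$ at $u_j=j/N$. It is the same at all these points, because $\mathcal Z$ is elliptic in each $u_j$. For every $x$, telescoping gives

$$\prod_{j,k=1}^N\frac{\theta\big(\frac{j-k+1}{N}+x\big)}{\theta\big(\frac{j-k}{N}+x\big)}=(-1)^N .$$

Using this at $x=\epsilon$ and $x=y$, we find $g(0)=(-1)^N$ for $(0,2)$ and $g(0)=\theta(y)$ for $(2,2)$. Since $\theta(Nc)\sim-N\epsilon$,

$$
\mathcal I^{(0,2)}=\frac{(-1)^{N-1}}{\theta(Nc)},\qquad \Phi(y+1/N)=-\theta(Ny).
\tag{2.6}
$$

Thus $\Phi=\theta(Nc+Ny)$, which is (2.4) for $n=1$.

**Acyclic orientations.** We use induction on $n$. Choose an arrow $a$ whose contraction is acyclic, or is the loop if $n=2$. Regard both sides of (2.4) as functions of $c_a$, with the other parameters generic.

By Proposition 2, their only poles are simple poles at $\chi_a\in\Lambda$. They have the same anomaly form. Their residues agree by Proposition 1 and induction. The difference is therefore entire, and it vanishes by (L2).

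**Oriented cycles.** Insert one reversed arrow to obtain an acyclic quiver, and contract that arrow using Proposition 1. This completes the proof of (2.4). ∎

**Higher genus.** In the genus $g\ge1$ theories of [1], gauging the maximal punctures produces a disjoint union of necklaces. By (2.4), each building block contributes

$$\lambda(c)=\frac{\theta(y)\theta(Nc+Ny)}{\theta(Ny)\theta(Nc)},$$

however the blocks are arranged.

Following the gluing rule of [1], one then gauges $g-1$ pairs of minimal punctures, each with integrand $\lambda(x+v)\lambda(x-v)\,dv/\theta(y)$. This integrand is periodic under $\Lambda/N$. Its $N^2$ JK poles each have residue $\lambda(2x)/N$. With $m$ punctures left over, we obtain

$$\mathcal I_{g,m}=\prod_{j=1}^m\lambda(c_j)\prod_{i=1}^{g-1}N\lambda(2x_i).$$

This proves the frame-independent formula conjectured in [1], for all $N$, $g$ and $m$.

### 2.3 Quivers of type D and E

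We prove (2.5) by induction on $n$. When one $p_s$ equals one, it is a specialization of (2.4).

Suppose all $p_s\ge2$. By (Q1) of Appendix C and the unimodularity of the Euler form, there is an integer vector $b$ with

$$\chi_{s,1}(b)=1,\qquad \chi_{s,i}(b)=0\quad(i>1)$$

for all three $s$. Fix generic $\beta$ and $y$, and put $I(t)=\mathcal I^{(2,2)}_Q(\beta+tb,y)$. Since $\kappa(b)=1$, the anomaly form gives

$$I(t+1)=I(t),\qquad I(t+\tau)=e^{-4\pi iNy}I(t).$$

Modulo $\Lambda$, the only poles of $I$ are simple poles at $t=-\chi_{s,1}$, by Proposition 2. By Proposition 1 their residues are $\theta(y)\,\mathcal I^{(2,2)}_{Q'_s}(\chi^{(s)})$.

The function $\theta(x+2Ny)/\big(\theta(2Ny)\theta(x)\big)$ has the same multipliers as $I$, and residue one at $x=0$. Subtracting the three polar parts and applying (L2) gives

$$
\mathcal I^{(2,2)}_Q(\chi)=\frac{\theta(y)}{\theta(2Ny)}\sum_{s=1}^3\frac{\theta(\chi_{s,1}+2Ny)}{\theta(\chi_{s,1})}\;\mathcal I^{(2,2)}_{Q'_s}(\chi^{(s)}).
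$$

Inserting the inductive hypothesis and comparing with (2.3) proves (2.5). ∎

Different orientations generally define different Lagrangians. Theorem 1 shows that they all have the same genus once their baryon weights are identified. The ordering within each tube was arbitrary, so the genus is also invariant under $S_{p_1}\times S_{p_2}\times S_{p_3}$.

**Example.** Take $\widehat D_4$, with gauge group $\mathrm{SU}(2N)\times\mathrm{SU}(N)^4$ and all arrows pointing to the central node $0$. Put $z_i=\beta_0/2-\beta_i$. The baryons are $\det(X_i|X_j)$, with weights $z_i+z_j$, and

$$
\mathcal I^{(2,2)}=\frac{\theta(y)^5}{\theta(Ny)^4\theta(2Ny)}\sum_{s=1}^3\frac{\theta(z_s+z_4+2Ny)}{\theta(z_s+z_4)}
\prod_{\substack{s'\le3\\ s'\ne s}}\frac{\theta(z_{s'}+z_s+Ny)\,\theta(z_{s'}-z_s+Ny)}{\theta(z_{s'}+z_s)\,\theta(z_{s'}-z_s)} .
$$

## 3 $\mathcal N=(0,2)$ dualities

For a quiver of type D or E, consider the LG model with $n+1$ chirals $x_{s,i}$ of weights $\chi_{s,i}$, one Fermi multiplet $\Psi$ of weight $-\kappa$, and superpotential

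$$
\mathcal W=\Psi\Big(\prod_ix_{1,i}+\prod_ix_{2,i}+\prod_ix_{3,i}\Big).
$$

At $N=1$ the trinomial is the relation in the ring of gauge invariants [18]. The next theorem shows that, up to sign, this one model gives the genus at every rank.

**Theorem 2.** *For every $N\ge1$ and every orientation,*

$$
\mathcal I^{(0,2)}_Q=\frac{(-1)^{N-1}}{\prod_a\theta(\chi_a)}\quad\text{in type A},\qquad
\mathcal I^{(0,2)}_Q=(-1)^{N-1}\frac{\theta(\kappa)}{\prod_{s,i}\theta(\chi_{s,i})}\quad\text{in types D and E}.
$$

The formula for the oriented cycle was proposed in [2].

**Proof.** In type A, start from (2.6) and repeat the induction of §2.2, using (L1) in place of (L2).

In types D and E we use induction on $n$. When some $p_s=1$, the corresponding weight equals $\kappa$, and the second formula reduces to the first.

We first check that the anomalies match:

$$2\langle\beta,\beta\rangle=\sum_{s,i}\chi_{s,i}^2-\kappa^2 .$$

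In type A with $c_a=0$, both sides equal $\sum_a(\beta_{h(a)}-\beta_{t(a)})^2$. In general, on each hyperplane $\chi_{s,i}=0$ the identity becomes the one for $Q'$, by (Q3). A quadratic form that vanishes on three distinct hyperplanes is zero, so the identity follows by induction.

By Propositions 1 and 2, the two sides of the theorem now have the same polar parts. Their difference is entire. It vanishes by (L1), since $\langle b,b\rangle>0$ for every integer vector $b\notin\mathbb Z\delta$. ∎

For example, the $\widehat E_8$ theory has nine gauge nodes and rank $30N-9$. Its genus is that of ten chirals and one Fermi multiplet.

## 4 Conclusions

The $(2,2)$ conjecture of [1] is the type A case of a law valid for all affine ADE quivers. As functions of the baryon weights, the genera at rank $N$ are determined by those at $N=1$:

$$
\mathcal I^{(2,2)}_N(\chi;y)=\left(\frac{\theta(y)}{\theta(Ny)}\right)^n\mathcal I_1^{(2,2)}(\chi;Ny),\qquad
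\mathcal I_N^{(0,2)}(\chi)=(-1)^{N-1}\mathcal I_1^{(0,2)}(\chi).
$$

These are identities between elliptic genera. They do not by themselves prove an equivalence of infrared theories. In particular, they cannot detect chiral and Fermi pairs whose contributions cancel. We have not treated the trialities with tensor matter proposed in [1]. Extending Lemma 2 to orthogonal and symplectic groups would be a natural step toward them.

## A Conventions

Let $\Lambda=\mathbb Z+\tau\mathbb Z$ and $\theta(x)=\vartheta_1(x|\tau)/\vartheta_1'(0|\tau)$. This normalization absorbs the eta functions and constant phases of [1,4].

The anomaly form of a product $\phi=\prod\theta(\ell)^{-m_\ell}$, with integral linear forms $\ell$, is $\mathcal A=\sum m_\ell\ell^2$. Write $\mathcal A(\cdot,\cdot)$ for its bilinear form. For integral $b$,

$$
\phi(z+b)=(-1)^{\mathcal A(b)}\phi(z),\qquad
\phi(z+\tau b)=(-1)^{\mathcal A(b)}e^{\pi i\tau\mathcal A(b)+2\pi i\mathcal A(b,z)}\phi(z).
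\tag{A.1}
$$

Suppose a function obeys (A.1) and is entire along the line $z+\mathbb Cb$. The argument principle and Fourier expansion give three standard conclusions:

- **(L1)** It vanishes on the line if $\mathcal A(b)>0$.
- **(L2)** It vanishes on the line if $\mathcal A(b)=0$ and $\mathcal A(b,z)\notin\Lambda$.
- **(L3)** It is constant on the line if $\mathcal A(b,\cdot)=0$.

## B Fundamentals of the residue formula

### B.1 Local contributions

Let $\tilde G$ be a product of general linear groups, possibly including factors $\mathbb C^*$. Its derived group $G$ is the gauge group, and $F=\tilde G/G$ is the flavor torus. Let $T\subset\tilde T$ be the diagonal tori and $W$ the Weyl group.

The chiral and Fermi multiplets form representations $V$ and $U$ of $\tilde G$, and

$$\mathcal Z=\frac{\prod_\alpha\theta(\alpha)\prod_{w\in U}\theta(w)}{\prod_{w\in V}\theta(w)} .$$

We assume that the anomaly form of $\mathcal Z$ is pulled back from $\mathfrak f=\operatorname{Lie}F$. We also assume

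**(P)** Some central cocharacter of $\tilde G$ has only positive weights on $V$.

For $z\in\mathfrak f$, the genus $\mathcal I(z)$ is $|W|^{-1}$ times the sum of the JK residues over $u\in\tilde{\mathfrak t}$ above $z$, modulo $X_*(T)\otimes\Lambda$. It obeys (A.1).

Fix $z_0$ and a point $u_*$ above it. Let $S\subset\tilde T$ be the common kernel of all characters whose value at $u_*$ lies in $\Lambda$. Put $V_*=V^S$ and $U_*=U^S$. The centralizer $\tilde L$ of $S$ is block diagonal. The group $L=\tilde L\cap G$ is connected, and its Weyl group $W_L$ is the stabilizer of $u_*$.

Let $\Delta_L$ be the product of all roots of $L$. Then

$$\mathcal Z(u_*+x)=\frac{g(x)\,\Delta_L(x)}{\prod_{w\in V_*}w(x)},$$

where $g$ is holomorphic, $W_L$-invariant and divisible by $\prod_{w\in U_*}w$.

JK residues with a generic parameter $\eta$ compute equivariant integrals over toric orbifolds [13]. So, near $z_0$,

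$$
\mathcal I=\frac1{|W|}\sum_{u_*}C_\eta(u_*),\qquad C_\eta(u_*)=\int_{V_*/\!/_\eta T}g\,\Delta_L .
\tag{B.1}
$$

The sum is finite, and the integrals are defined by localization, using (P). Each is a holomorphic germ divided by a product of linear forms.

Formula (B.1) has two immediate consequences. We may restrict the flavor torus as long as (P) continues to hold. We may also cancel a chiral against a Fermi multiplet of the same weight.

The total is independent of $\eta$ [4]. To see this, shift the arguments of the theta functions by small constants. The shifts in the denominator can be generic while $\mathcal Z$ stays elliptic, because the roots span $\mathfrak t^*$. All intersections of polar divisors are then transverse. The jump across a wall is a sum of total residues of differentials on elliptic curves, and hence is zero. Now let the shifts tend to zero.

### B.2 Absence of poles

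A *semi-invariant* of weight $\chi$ is a polynomial with $f(\gamma v)=\chi(\gamma)f(v)$, where $\chi$ is a character of $F$. It vanishes on $V_*$ unless $\chi(z_0)\in\Lambda$.

Let $\mu$ be the moment map, defined by $\operatorname{tr}(\mu(v)\xi)=(\xi v,v)$ for $\xi\in\mathfrak g$. Let $\mathcal E:V\to U$ be a homogeneous equivariant polynomial map, possibly zero. Put

$$Z=\{v\in V_*:\ \mu(v)=\eta,\ \mathcal E(v)=0\}.$$

In the next lemma, equivariance refers to the compact form of $\tilde T$.

**Lemma 1.** *Suppose there are an invariant open set $O\subset V_*$ with $Z\setminus O$ compact, and a continuous equivariant map $\xi:O\to\mathfrak g$ such that*

$$\xi(v)\ne0,\qquad \xi(v)v=0\qquad\text{for }v\in Z\cap O .$$

*Then $C_\eta(u_*)$ is holomorphic at $z_0$. In particular, this holds if every non-constant semi-invariant vanishes on $V_*$.*

**Proof.** By equivariance, $\mu$ and $\xi$ take values in $\mathfrak l$ on $V_*$, and $\mathcal E$ takes values in $U_*$. Let $\mathfrak n\subset\mathfrak l$ be the sum of the root spaces with $\alpha(\eta)>0$.

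On $V_*/\!/_\eta T$, the class $g\Delta_L$ is a multiple of the product of Euler classes

$$\mathrm{eu}(\mathfrak n)\,\mathrm{eu}(U_*)\,\mathrm{eu}(\mathfrak n).$$

Following Martin [11], regard the $\mathfrak n$-component of $\mu$ as a section of the first bundle. Regard $\mathcal E$ as a section of the second. Their common zero set is the image of $Z$.

We claim that the $\mathfrak n$-component of $\xi$, a section of the third bundle over the image of $O$, has no zero on $Z\cap O$. There $\xi v=0$ and $\mu=\eta$, so

$$
0\le\|\xi^\dagger v\|^2=\operatorname{tr}\big(\eta[\xi,\xi^\dagger]\big)=\sum_\alpha\alpha(\eta)\|\xi_\alpha\|^2 .
$$

If the $\mathfrak n$-component vanishes, all $\xi_\alpha$ vanish, so $\xi\in\mathfrak t$. The weights occurring in $v$ span $\mathfrak t^*$, because $\eta$ is generic. Hence $\xi=0$, a contradiction.

The product of Euler classes is therefore supported on the image of the compact set $Z\setminus O$. Each Taylor term of the integrand has a polynomial integral, so $C_\eta(u_*)$ is holomorphic.

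For the last assertion, take $\mathcal E=0$ and $O=\emptyset$. If $Z$ were unbounded, rescaling would give $0\ne v\in V_*$ with $\mu(v)=0$. By Kempf-Ness [19], some non-constant semi-invariant would be nonzero at $v$. ∎

### B.3 Higgsing

**Lemma 2.** *Let $f$ be a semi-invariant of primitive weight $\chi$, and put $K=\ker\chi\subset F$. Suppose that*

$$\{f\ne0\}\cong\tilde G\times_{\tilde H}V'$$

*equivariantly. Here $\tilde H$ is a product of general linear groups, and $V'$ is a representation of $\tilde H$ satisfying (P). Suppose also that $\tilde H\to F$ has image $K$ and that its kernel is the derived group $H$. Then $\theta(\chi)\mathcal I_{G,V,U}$ is regular at generic points of $\chi=0$, and restricts there to $\mathcal I_{H,V',U}$.*

**Proof.** Arrange that the diagonal torus $\tilde T_H$ of $\tilde H$ lies in $\tilde T$. The function $f$ is constant on $V'$, and we normalize it to be one there. By (P) for $V'$, every semi-invariant with weight in $\mathbb Z\chi$ is a multiple of a power of $f$. Let $z_0$ be generic on $\chi=0$.

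*Step 1: the contributing points.* If $f$ vanishes on $V_*$, then $C_\eta(u_*)$ is holomorphic by Lemma 1.

Otherwise $S$ fixes a point of $\tilde G/\tilde H$. After a Weyl transformation we may assume $S\subset\tilde T_H$ and $u_*\in\tilde{\mathfrak t}_H$. The components of the $S$-fixed locus of $\{f\ne0\}$ correspond to the $W_H$-orbits of points of the $H$-theory that lie in $Wu_*$. This locus is open in $V_*$, hence connected. So there is exactly one such orbit, and

$$
V_*\cap\{f\neq0\}=\tilde L\times_{\tilde M}V'_*,\qquad V_*\cap f^{-1}(1)=L\times_MV'_*,
$$

where $\tilde M=\tilde L\cap\tilde H$ and $M=\tilde M\cap G$. Conversely, every point of the $H$-theory arises in this way.

As an $\tilde H$-module, $V\cong V'\oplus\tilde{\mathfrak g}/\tilde{\mathfrak h}$. Hence the $H$-theory is anomaly-free, and $g$ restricts to its local germ.

*Step 2: a local identity.* We claim that for every $W_L$-invariant germ $g$,

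$$
\Big(\chi\int_{V_*/\!/_\eta T}g\,\Delta_L\Big)\Big|_{\chi=0}
=\frac1{|W_M|}\sum_{\omega\in W_L}\int_{V'_*/\!/_{\omega\eta}T_H}g\,\Delta_M .
\tag{B.2}
$$

Let $\rho$ be a representation of $\tilde L$, and put $\mathcal M=(\mathbb C[V_*]\otimes\rho)^L$. This is a finitely generated module over $\mathbb C[V_*]^L$.

That ring is generated by $f$ and by weight vectors whose restrictions to $V'_*$ vanish at the origin. The cocharacter in (P) for $V'$ has strictly negative weight on these other generators. Hence each $K$-weight space of $\mathcal M$ is finitely generated over $\mathbb C[f]$. It is torsion-free, so it is free.

Compare the fibers at $f=0$ and $f=1$, and apply Frobenius reciprocity to the latter. This gives

$$
(1-e^{-\chi})\operatorname{ch}_F\mathcal M\,\big|_K=\operatorname{ch}_K(\mathbb C[V'_*]\otimes\rho)^M .
\tag{B.3}
$$

The left side is regular at generic points of $K$, because its denominator involves only the other generators. By linearity, (B.3) holds for all complex combinations of characters.

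Take $\eta$ integral and lift it to a character of $\tilde T$. Replace $\rho$ by $\rho\sum_{\omega\in W_L}e^{k\omega\eta}$. Weyl's integration formula turns (B.3) into

$$
(1-e^{-\chi})\operatorname{CT}_T\frac{e^{k\eta}\rho\prod_{\alpha\in L}(1-e^{-\alpha})}{\prod_{w\in V_*}(1-e^{-w})}\bigg|_K
=\frac1{|W_M|}\sum_{\omega\in W_L}\operatorname{CT}_{T_H}\frac{e^{k\omega\eta}\rho\prod_{\alpha\in M}(1-e^{-\alpha})}{\prod_{w\in V'_*}(1-e^{-w})},
$$

where CT is the constant term.

For large $k$, each constant term equals the sum of the JK residues of its integrand on the torus, in the chamber of $\eta$ or $\omega\eta$ respectively [12]. These residue sums are defined for all integers $k$ and are exponential polynomials in $k$. They satisfy linear recurrences whose coefficients are holomorphic near $z=0$ and whose extreme coefficients are units. So both the regularity along $K$ and the identity between residue sums extend to $k=0$.

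As $z\to0$, the poles approach finitely many points of $T$. Characters span the coordinate ring of $\tilde T/W_L$. We can therefore choose $\rho$ to vanish to arbitrarily high order at each of these points other than $1$. At $1$, we make its Taylor expansion begin with a given homogeneous invariant polynomial $g$. The terms of lowest degree in $z$ then give (B.2) for this $g$. Taylor expansion gives it for every germ.

*Step 3: summation.* The orbit $Wu_*$ contributes

$$\frac1{|W||W_L|}\sum_{\omega\in W}C_{\omega\eta}(u_*)$$

to (B.1). By (B.2), its contribution to $\theta(\chi)\mathcal I|_{\chi=0}$ is

$$\frac1{|W||W_M|}\sum_{\omega\in W}C^H_{\omega\eta}(u_*).$$

The multiset $\{\omega\eta|_{T_H}\}_{\omega\in W}$ is invariant under $W_H$. Summing over orbits with Step 1 therefore gives the average of $\mathcal I_{H,V',U}$ over these JK parameters. All terms of that average are equal. ∎

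## C Some details on affine quivers

### C.1 Representation theory

Let $Q$ be an acyclic affine quiver. We use the following known facts.

**(Q1)** [14] We have $\langle\dim A,\dim B\rangle=\dim\operatorname{Hom}(A,B)-\dim\operatorname{Ext}(A,B)$. The form $\langle e,e\rangle$ is non-negative, and it vanishes exactly on the multiples of $\delta$.

An indecomposable representation of dimension $e$ is *regular* if $\langle\delta,e\rangle=0$. Direct sums of regular indecomposables form an abelian category. This category is a direct sum of tubes, with no Hom or Ext between different tubes. A tube of rank $p$ has $p$ simple objects, whose dimension vectors sum to $\delta$.

In types D and E there are three *special* tubes, with the ranks listed in §2.1. The dimension vectors of their simple objects generate the lattice $\{e:\langle\delta,e\rangle=0\}$. The only relations are that the three sums agree.

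In type A there are two special tubes, one for each direction around the cycle. Their simple objects $R_a$ correspond to the arrows, with $\operatorname{Hom}(R_a,X)=\ker X_a$. In all types, every other tube has rank one.

**(Q2)** [15,16] Each regular simple $R$ defines a $G$-invariant polynomial $f_R$ on $\operatorname{Rep}(Q,N\delta)$. It is nonzero at $X$ exactly when $\operatorname{Hom}(R,X)=\operatorname{Ext}(R,X)=0$. These polynomials generate the invariant ring. For special $R$ their weights are the baryon weights, and in type A, $f_{R_a}=\det X_a$.

**(Q3)** [15,17] Let $R$ be simple in a tube of rank at least two. The representations $X$ with $\operatorname{Hom}(R,X)=\operatorname{Ext}(R,X)=0$ form the category of representations of a connected acyclic affine quiver $Q'$ with $n-1$ nodes.

Its regular simples are those of $Q$, except that $R$ and one neighbor are replaced by their non-split extension. The embedding preserves the Euler form and $\delta$. It identifies the dimension lattice of $Q'$ with $\{e:\langle\dim R,e\rangle=0\}$. Moreover,

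$$\{f_R\ne0\}\cong \mathrm{GL}(N\delta)\times_{\mathrm{GL}(N\delta')}\operatorname{Rep}(Q',N\delta').$$

### C.2 Proof of Proposition 1

Take $\tilde G=\prod_i\mathrm{GL}(d_i)$, with one extra $\mathbb C^*$ for each arrow in type A. In the $(0,2)$ theory, $V=\operatorname{Rep}(Q,d)$ and $U=0$. In the $(2,2)$ theory there is a further $\mathbb C^*$ for $y$, and

$$V=\operatorname{Rep}(Q,d)\oplus\mathfrak g\,e^y\ni(X,\sigma),\qquad U=\operatorname{Rep}(Q,d)\,e^y,\qquad\mathcal E=\sigma\cdot X .$$

Condition (P) holds by using the arrow tori in type A, and acyclicity otherwise. We give $\mathfrak g\,e^y$ positive weights by taking the $y$-component of the cocharacter large.

In type A, apply Lemma 2 to $f=\det X_a$, with $\tilde H$ the stabilizer of $X_a=1$. The remaining arrows form the contracted quiver.

In types D and E, apply it to $f_R$, using (Q3). The weight is primitive because $\langle\dim R,\dim R\rangle=1$. The identification of lattices in (Q3) gives the condition on $\tilde H\to F$. The weight of the extension in (Q3) is the sum of the weights of $R$ and its neighbor. On $\chi=0$ it equals the neighbor's weight, as the proposition asserts.

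This proves the $(0,2)$ statement. For $(2,2)$, the Higgsed theory has

$$V'=\operatorname{Rep}(Q')\oplus\mathfrak g\,e^y,\qquad U=\big(\operatorname{Rep}(Q')\oplus\mathfrak g/\mathfrak h\oplus\mathbb C\big)e^y .$$

The two copies of $(\mathfrak g/\mathfrak h)e^y$ cancel, and the singlet contributes $\theta(y)$. ∎

### C.3 Proof of Proposition 2

We treat the $(2,2)$ case. For $(0,2)$, omit $\sigma$ and $y$.

By (B.1), the poles lie on hyperplanes. Those along $\chi\in\Lambda$ are simple by Proposition 1. Let $z_0$ be a generic point of any other hyperplane on which $y$ is not constant. We verify the hypothesis of Lemma 1 at every $u_*$ above $z_0$.

No baryon weight takes a value in $\Lambda$ at $z_0$, so all special $f_R$ vanish on $V_*$. No positive multiple of $y$ lies in $\Lambda$, so all $\operatorname{tr}\sigma_i^k$ vanish on $V_*$. Thus $\sigma$ is nilpotent there. Let $O\subset V_*$ be the set where some $f_R(X)$ is nonzero.

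*The set $Z\setminus O$ is compact.* Otherwise, rescaling gives a nonzero $(X,\sigma)\in V_*\setminus O$ with

$$\sigma\cdot X=0,\qquad\mu(X)+[\sigma,\sigma^\dagger]=0 .$$

Pairing the second equation with $[\sigma,\sigma^\dagger]$ gives

$$\|\sigma^\dagger\cdot X\|^2+\|[\sigma,\sigma^\dagger]\|^2=0 .$$

So $\sigma$ is normal and nilpotent, and hence zero. Then $\mu(X)=0$, while all non-constant homogeneous invariants vanish at $X$ by (Q2). Kempf-Ness gives $X=0$, a contradiction.

*Every point of $O$ has an unbroken U(1).* At such a point $f_R(X)\ne0$ for some non-special $R$, which has dimension $\delta$. Every indecomposable summand of $X$ is orthogonal to $R$, and is therefore regular. Since the special $f_R$ vanish, $X$ has nonzero components $X^{(1)}$ and $X^{(2)}$ in the first two special tubes.

Write $X=X^{(1)}\oplus X'$ and $e=\dim X^{(1)}$. By (Q1),

$$\langle e,e\rangle=\langle e,N\delta\rangle-\langle e,\dim X'\rangle=0 .$$

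Thus $e=m\delta$ for some $m$. Let $\xi$ be the projector onto $X^{(1)}$ minus the scalar $m/N$. It is traceless at every node and has two properties:

1. It lies in $\mathfrak g$ and in the center of $\operatorname{End}X$.
2. For some $\nu\in\mathbb C$, it acts as $\nu+1$ on $X^{(1)}$ and as $\nu$ on $X^{(2)}$.

*These generators can be chosen continuously.* Put $e'=d-e$ and consider the natural map

$$\mathrm{GL}(d)\times_{\mathrm{GL}(e)\times \mathrm{GL}(e')}\big(\operatorname{Rep}(Q,e)\oplus\operatorname{Rep}(Q,e')\big)\longrightarrow\operatorname{Rep}(Q,d).$$

At $(X^{(1)},X')$, the kernel and cokernel of its differential are the Hom and Ext groups between the two summands. These vanish, so the decomposition and $\xi$ extend holomorphically to nearby representations.

By semicontinuity, the nearby summands still have no maps between them. The second receives no map from the simples of tube 1, and the first receives none from those of tube 2. Properties 1 and 2 therefore persist near the given point of $O$.

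Both properties are preserved by convex combinations. They are also preserved by $\tilde T$, which preserves each special tube. A partition of unity, followed by averaging over the compact torus, gives a continuous equivariant $\xi:O\to\mathfrak g$ with both properties.

By property 2, $\xi$ is nowhere zero. On $Z$, the equation $\mathcal E=0$ says that $\sigma\in\operatorname{End}X$. By property 1, $\xi$ then annihilates $(X,\sigma)$. Lemma 1 shows that there is no pole at $z_0$. ∎
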